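# THE HESSIAN OF THE VALUE FUNCTION IN PREDICTION WITH EXPERT ADVICE

Claude

*Autonomous unpublished manuscript*

The minimax regret in prediction with $n$ experts is governed, over long horizons, by a degenerate Bellman equation. Explicit solutions exist for $n\le5$; for larger $n$ the solution is known only to have a Lipschitz gradient. We prove for every $n$, with geometric or finite horizon, that the Hessian is Hölder continuous at the positions where all experts are tied, and we compute it there. In the proof, collisions between the experts' scores take the place of uniform ellipticity. We also show that the geometric-horizon solution has a Lipschitz Hessian on $\mathbb R^n$ if and only if $n\le3$. Continuity of the Hessian at all positions remains open for $n\ge6$.

**1. Introduction.** A forecaster follows one of $n$ experts in each round, and tries to do nearly as well as the best of them. An adversary decides which experts are right. When the game is long, both players can read their strategies from a single function: the forecaster uses its gradient, and the adversary its Hessian. It is therefore useful to know how regular this Hessian is, especially near the starting position, where all experts are tied.

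The game was solved by Cover [9] for two experts and, with a geometric horizon, by Gravin, Peres and Sivan [13] for three. Drenska and Kohn [11] identified its scaling limit for all $n$. Let $x_i$ denote the regret with respect to the $i$th expert. With a geometric horizon, the limiting value $u=u_n$ is the viscosity solution of

$$(1.1)\qquad u-F(D^2u)=\varphi\qquad\text{on }\mathbb R^n.$$

With a finite horizon and time $t$ remaining, the value $w$ solves

$$(1.2)\qquad \partial_tw=F(D^2w),\qquad w(0,\cdot)=\varphi.$$

Here

$$(1.3)\qquad \varphi(x):=\max_i x_i,\qquad F(H):=\tfrac12\max_{v\in\mathcal V}v^\top Hv,\qquad \mathcal V:=\{0,1\}^n\setminus\{\mathbf 0,\mathbf 1\}.$$

A vector $v$ splits the experts into two groups, one of which is right in the current round. The two constant vectors are usually included in the maximum. This makes no difference, because the solutions are convex in $x$ and affine in the direction $\mathbf 1$.

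These equations were solved explicitly for four experts in [2, 3], and recently for five in [1, 5, 6]. For $n\ge6$, the best regularity result of which we are aware is $u\in C^{1,1}$; see Section 3.1 of [7]. The theorem of Evans [12] and Krylov [15] does not apply, since each split diffuses in one direction only. Calder, Drenska and Mosaphir [8] point out that no general theory explains the smoothness of the known solutions. They suggest that for $n\ge6$ the solution may fail to belong to $C^{2,1}(\mathbb R^n)$, and may even fail to be $C^2$.

To describe our results, set

$$(1.4)\qquad P:=I-\frac1n\mathbf 1\mathbf 1^\top,\qquad \rho(x):=|Px|,\qquad \kappa:=\frac{\lfloor n^2/4\rfloor}{2n}.$$

Thus $\rho(x)$ is the distance from $x$ to the *diagonal* $\{x_1=\cdots=x_n\}$. We show that for every $n$ there is an exponent $\alpha>0$ such that

$$(1.5)\qquad D^2u(x)=\frac{u(0)}{\kappa}\,P+O(\rho(x)^\alpha)$$

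almost everywhere near the diagonal, and similarly for $w$. In the opposite direction, we show that

$$(1.6)\qquad u_n\in C^{2,1}(\mathbb R^n)\quad\Longleftrightarrow\quad n\le3.$$

This confirms the first suggestion of [8], with the threshold at four experts. We do not settle the second: for $n\ge6$, our method does not give continuity of the Hessian away from the diagonal.

The proof of (1.5) starts, as the Evans–Krylov argument does, from the fact that second derivatives are supersolutions of the linearized equation. That argument continues with a weak Harnack inequality, which is unavailable here. We use symmetry instead. However the adversary plays, the experts' scores must collide, and at a collision the Hessian is unchanged by exchanging the two experts involved. A bounded supermartingale is nearly constant over some long stretch of time. During that stretch the Hessian must be nearly invariant under all permutations, and the equation then determines it.

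Section 2 introduces smooth approximations and the diffusion associated with them. Section 3 contains three lemmas on symmetry and collisions, which are combined in Section 4 to prove (1.5). Consequences for the two players are drawn in Section 5, and (1.6) is proved in Section 6. Two routine verifications are deferred to the Appendix.

**2. The regularized equations.** Throughout, $C$ denotes a positive constant that may change from line to line, depends only on $n$, and is bounded by a fixed power of $n$. For a matrix $H$ we write $|H|$ for the Frobenius norm, and $H\succeq0$ if $H$ is positive semidefinite, in which case $|H|\le\operatorname{tr}H$. Let $\mathcal S$ be the space of symmetric matrices with $H\mathbf 1=0$.

For $0<\varepsilon\le1$ define

$$(2.1)\qquad \varphi_\varepsilon(x):=\varepsilon\log\sum_{i=1}^ne^{x_i/\varepsilon},\qquad F_\varepsilon(H):=\varepsilon\log\sum_{v\in\mathcal V}e^{v^\top Hv/2\varepsilon}+\varepsilon\operatorname{tr}H.$$

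Both functions are smooth, convex and invariant under permutations of the indices, and

$$(2.2)\qquad 0\le\varphi_\varepsilon-\varphi\le\varepsilon\log n,\qquad 0\le F_\varepsilon(H)-\varepsilon\operatorname{tr}H-F(H)\le\varepsilon n.$$

The derivative of $F_\varepsilon$ at $H$ is $a/2$, where

$$(2.3)\qquad a=\sum_{v\in\mathcal V}p_v\,vv^\top+2\varepsilon I$$

and the probabilities $p_v$ are proportional to $e^{v^\top Hv/2\varepsilon}$. In particular, $F_\varepsilon$ is uniformly elliptic.

Let $u^\varepsilon$ and $w^\varepsilon$ solve (1.1) and (1.2) with $(F_\varepsilon,\varphi_\varepsilon)$ in place of $(F,\varphi)$. We use the standard theory of convex, uniformly elliptic and parabolic equations ([4], Chapters 6, 8 and 9; [15], Chapter 6). It gives unique solutions of linear growth. They are smooth, up to $t=0$ in the parabolic case, and for fixed $\varepsilon$ their Hessians are bounded on finite time intervals.

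By the comparison principle these solutions are symmetric in $x_1,\dots,x_n$, are $1$-Lipschitz in $x$, and increase by $c$ when $c\mathbf 1$ is added to $x$. We check in the Appendix that

$$(2.4)\qquad u^\varepsilon\to u,\quad w^\varepsilon\to w\quad\text{locally uniformly},\qquad 0\le u(0),\,w(1,0)\le C.$$

We treat the two horizons together, setting

$$(2.5)\qquad\begin{aligned}&H(t,x):=D^2u^\varepsilon(x),&&\lambda:=1,&&\theta:=u(0)/\kappa&&\text{(geometric horizon)},\\&H(t,x):=D^2w^\varepsilon(t,x),&&\lambda:=0,&&\theta:=w(1,0)/(2\kappa)&&\text{(finite horizon)}.\end{aligned}$$

In both cases $H$ takes values in $\mathcal S$, and is unchanged by translation along $\mathbf 1$. If $\Pi_{ij}$ is the matrix that exchanges the coordinates $i$ and $j$, symmetry gives

$$(2.6)\qquad \Pi_{ij}H(t,x)\Pi_{ij}=H(t,x)\qquad\text{whenever }x_i=x_j.$$

Let $a(t,x)$ be the matrix (2.3) evaluated at $H(t,x)$, and let $\mathcal L:=\frac12\sum_{k,l}a_{kl}\partial_k\partial_l$. Differentiating the equation twice, we obtain

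$$(2.7)\qquad \lambda H+\partial_tH-\mathcal LH=S\succeq0.$$

Indeed, for every vector $e$,

$$e^\top Se=\lambda\,\partial_e^2\varphi_\varepsilon+D^2F_\varepsilon(H)[\partial_eH,\partial_eH]\ge0.$$

Given a point $z=(t,x)$ and an $n$-dimensional Brownian motion $W$, let $X$ solve

$$dX(s)=a(t-s,X(s))^{1/2}\,dW(s),\qquad X(0)=x,$$

and put $Z(s):=(t-s,X(s))$. The coefficient is bounded and smooth, so $X$ is well defined (for $s\le t$, if the horizon is finite). Itô's rule and (2.7) give

$$(2.8)\qquad H(Z(s))=H(z)+\lambda\int_0^sH(Z(s'))\,ds'-A(s)+N(s).$$

Here $A(s):=\int_0^sS(Z(s'))\,ds'$ has positive semidefinite increments, and $N$ is a matrix of continuous local martingales with $N(0)=0$.

It follows that $\exp(-\lambda s)\,e^\top H(Z(s))e$ is a bounded supermartingale for each vector $e$. Let $s\to\infty$ in the geometric case; in the finite case take $s=t$ and use the convexity of $\varphi_\varepsilon$. We find that

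$$(2.9)\qquad H\succeq0.$$

Finally, for $0<R\le1/2$ consider the cylinder

$$Q_R:=\{(t,x):1-R^2\le t\le1,\ \rho(x)\le R\}.$$

We show in the Appendix that there are numbers $\gamma_\varepsilon\to0$, independent of $R$, such that for all small $\varepsilon$,

$$(2.10)\qquad |H|\le C\quad\text{and}\quad|F(H)-\kappa\theta|\le CR+\gamma_\varepsilon\qquad\text{on }Q_R.$$

**3. Symmetry and collisions.** For $H\in\mathcal S$, write

$$H=\bar h\,P+H^\circ,\qquad \bar h:=\frac{\operatorname{tr}H}{n-1},$$

so that $H^\circ$ has trace zero. Our first lemma says that the value of $F(H)$ bounds the trace of $H$ from above, and that it determines $H$ when $H^\circ$ vanishes.

LEMMA 3.1. *Let $H\in\mathcal S$ satisfy $H\succeq0$ and $|F(H)-\kappa\theta|\le\eta$. Then $\kappa\bar h\le F(H)$, and*

$$(3.1)\qquad \operatorname{tr}(H-\theta P)\le C\eta,\qquad |H-\theta P|\le C(|H^\circ|+\eta).$$

PROOF. If $v\in\mathcal V$ has $m$ entries equal to one, then $|Pv|^2=m(n-m)/n\le2\kappa$, with equality for $m=\lfloor n/2\rfloor$. The average of $Pvv^\top P$ over the vectors with $m=\lfloor n/2\rfloor$ is a permutation-invariant element of $\mathcal S$ with trace $2\kappa$, so it equals $2\kappa P/(n-1)$. A maximum is at least an average, and this gives $F(H)\ge\kappa\bar h$.

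On the other hand, $v^\top Hv\le(\bar h+|H^\circ|)\,|Pv|^2$ for every $v$. Therefore

$$\kappa\bar h\le F(H)\le\kappa\bar h+\kappa|H^\circ|.$$

Consequently $-|H^\circ|-\eta/\kappa\le\bar h-\theta\le\eta/\kappa$. Since $\kappa\ge1/4$, both inequalities in (3.1) follow. $\square$

LEMMA 3.2. *Let $\mathcal E$ be the edge set of a connected graph on $\{1,\dots,n\}$. For every $H\in\mathcal S$,*

$$(3.2)\qquad |H^\circ|\le n^2\max_{\{i,j\}\in\mathcal E}|H-\Pi_{ij}H\Pi_{ij}|.$$

PROOF. Every permutation is a product of at most $n^2$ transpositions along edges. To see this, choose a spanning tree, move the appropriate label to one of its leaves, delete that leaf, and repeat.

Conjugation by a permutation matrix preserves the norm. By the triangle inequality, $|H-\Pi H\Pi^\top|$ is therefore bounded by the right-hand side of (3.2) for every permutation matrix $\Pi$. The average of $\Pi H\Pi^\top$ over all $\Pi$ is $\bar hP$, and (3.2) follows. $\square$

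Let $\mathcal G[s,s']$ be the random graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined if $X_i=X_j$ at some time in $[s,s']$. A given pair need not collide, since the adversary may keep two experts in the same group. The next lemma shows that the graph is nevertheless likely to be connected, uniformly in $\varepsilon$.

LEMMA 3.3. *For deterministic times $0\le s<s'$ we have*

$$(3.3)\qquad \mathbb P(\mathcal G[s,s']\text{ is not connected})\le\frac{C\,\mathbb E\rho(X(s))}{\sqrt{s'-s}}.$$

PROOF. Put $h:=(s'-s)/n^2$. Let $B_{ij}$ be the event that, during $[s,s']$, the martingale $X_i-X_j$ has no zero while its quadratic variation grows by at least $h$. By the time-change theorem and the reflection principle ([14], Sections 3.4.B and 2.6.A),

$$\mathbb P(B_{ij})\le\frac{\mathbb E|X_i(s)-X_j(s)|}{\sqrt h}\le\frac{\sqrt2\,\mathbb E\rho(X(s))}{\sqrt h}.$$

Let $J$ be a nonempty proper subset of $\{1,\dots,n\}$. No $v\in\mathcal V$ is constant, so $\sum_{i\in J,\,j\notin J}(v_i-v_j)^2\ge1$ for each such $v$. By (2.3),

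$$\sum_{i\in J,\,j\notin J}\big(\langle X_i-X_j\rangle(s')-\langle X_i-X_j\rangle(s)\big)\ge s'-s.$$

At least one term of this sum is at least $h$. If the graph has no edge between $J$ and its complement, the corresponding event $B_{ij}$ occurs. The event in (3.3) is thus contained in $\bigcup_{i<j}B_{ij}$. $\square$

**4. The Hessian near the diagonal.** We can now state the main result precisely.

THEOREM 4.1. *For every $n\ge2$ there are constants $C$ and $\alpha>0$, with $C$ and $1/\alpha$ bounded by a fixed power of $n$, such that*

$$(4.1)\qquad \Big|D^2u(x)-\frac{u(0)}{\kappa}P\Big|\le C\rho(x)^\alpha\qquad\text{for a.e. }x\text{ with }\rho(x)<\tfrac12.$$

*For every $t>0$ we also have*

$$(4.2)\qquad \Big|\sqrt t\,D^2w(t,x)-\frac{w(1,0)}{2\kappa}P\Big|\le C\Big(\frac{\rho(x)}{\sqrt t}\Big)^\alpha\qquad\text{for a.e. }x\text{ with }\rho(x)<\tfrac12\sqrt t.$$

The theorem follows from a decay estimate for the regularized equations. In the notation of (2.5), let

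$$\omega(R):=\sup_{Q_R}|H-\theta P|.$$

PROPOSITION 4.2. *There is a number $\delta\in(0,1/4]$, depending only on $n$ and satisfying $\log(1/\delta)\le C$, such that for all small $\varepsilon$ and all $0<R\le1/2$,*

$$(4.3)\qquad \omega(\delta R)\le\tfrac12\,\omega(R)+C(R+\gamma_\varepsilon).$$

PROOF. Let $L\ge2$ be an integer, to be chosen at the end. The constants $C$ below do not depend on $L$. Set

$$M:=L^2,\qquad\delta:=L^{-M-1},\qquad r:=\delta R,\qquad s_k:=r^2L^{2k}\quad(0\le k\le M).$$

Write $T:=s_M=R^2/L^2$, $\Omega:=\omega(R)$ and $\eta:=C(R+\gamma_\varepsilon)$. We choose the last constant so that $T\le\eta$ and, by (2.10), so that $|F(H)-\kappa\theta|\le\eta$ on $Q_R$.

Start the process $Z$ at a point $z\in Q_r$, and let $\tau$ be the first time at which $\rho(X)=R$. Because $r^2+T\le R^2$, we have $Z(s\wedge\tau)\in Q_R$ for all $s\le T$. The process $\rho(X)^2$ is a submartingale, and $\operatorname{tr}(Pa)\le C$. Hence

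$$(4.4)\qquad \mathbb E\rho(X(s))^2\le r^2+Cs,\qquad \mathbb P(\tau\le T)\le\frac{r^2+CT}{R^2}\le\frac C{L^2}.$$

From now on $A$ and $N$ are stopped at $\tau$. The cylinder $Q_R$ is compact up to translation along $\mathbf 1$, so $A$ is bounded and $N$ is a square-integrable martingale on $[0,T]$. Put

$$Y(s):=H(Z(s\wedge\tau))-\theta P,\qquad B(s):=\operatorname{tr}A(s).$$

Then $|Y|\le\Omega$, and $B$ is continuous and nondecreasing. By (2.8) and (2.10),

$$(4.5)\qquad Y(s)=Y(0)+V(s)-A(s)+N(s),$$

where $V(0)=0$ and, for $s\le s'$,

$$|V(s')-V(s)|\le C(s'-s),\qquad |A(s')-A(s)|\le B(s')-B(s).$$

*Step 1: an interval of small oscillation.* Taking traces and conditional expectations in (4.5) gives

$$\mathbb E[B(T)-B(s)\mid\mathcal F_s]\le C(\Omega+T),\qquad0\le s\le T.$$

Consequently

$$\mathbb EB(T)^2=2\,\mathbb E\int_0^T(B(T)-B(s))\,dB(s)\le C(\Omega+T)\,\mathbb EB(T)\le C(\Omega+T)^2.$$

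Solving (4.5) for $N(T)$, we obtain $\mathbb E|N(T)|^2\le C(\Omega+T)^2$ as well.

For $0\le k<M$ let

$$O_k:=\sup_{s_k\le s\le s_{k+1}}|Y(s)-Y(s_k)|.$$

Doob's inequality and the orthogonality of martingale increments give

$$\sum_{k=0}^{M-1}\mathbb EO_k^2\le C\big(T^2+\mathbb EB(T)^2+\mathbb E|N(T)|^2\big)\le C(\Omega+T)^2.$$

Since $M=L^2$, there is a nonrandom index $k$ for which

$$(4.6)\qquad \mathbb EO_k\le\frac{C(\Omega+T)}L.$$

Fix this index.

*Step 2: on this interval the Hessian is close to $\theta P$.* Let $G$ be the event that $\tau>T$ and that $\mathcal G[s_k,s_{k+1}]$ is connected. By (4.4) we have $\mathbb E\rho(X(s_k))\le C\sqrt{s_k}$, while $s_{k+1}-s_k=(L^2-1)s_k$. Lemma 3.3 and (4.4) thus give

$$(4.7)\qquad \mathbb P(G^c)\le C/L.$$

Suppose that $G$ occurs, and write $H_k:=H(Z(s_k))$. For each edge $\{i,j\}$ of the graph there is a time $s\in[s_k,s_{k+1}]$ at which $X_i(s)=X_j(s)$. The matrix $H(Z(s))$ satisfies (2.6), and lies within $O_k$ of $H_k$. Hence

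$$|H_k-\Pi_{ij}H_k\Pi_{ij}|\le2O_k.$$

Lemma 3.2 gives $|H_k^\circ|\le2n^2O_k$. Lemma 3.1 then gives $|Y(s_k)|\le C(O_k+\eta)$ on $G$. On the complement of $G$ we use $|Y(s_k)|\le\Omega$. In view of (4.6) and (4.7),

$$(4.8)\qquad \mathbb E|Y(s_k)|\le C\Big(\frac\Omega L+\eta\Big).$$

*Step 3: return to the starting point.* The first inequality of (3.1) says that $\operatorname{tr}Y(0)\le C\eta$. Taking traces and expectations in (4.5), we deduce

$$\mathbb EB(s_k)=\operatorname{tr}Y(0)+\mathbb E\operatorname{tr}V(s_k)-\mathbb E\operatorname{tr}Y(s_k)\le C\big(\eta+\mathbb E|Y(s_k)|\big).$$

Now take expectations in the matrix identity (4.5) itself. With (4.8), this yields

$$|H(z)-\theta P|=|Y(0)|\le\mathbb E|Y(s_k)|+CT+\mathbb EB(s_k)\le C_1\Big(\frac\Omega L+\eta\Big).$$

The constant $C_1$ is bounded by a power of $n$, and does not depend on $L$, $R$, $z$ or $\varepsilon$. Choose $L$ to be the least integer that is at least $\max(2,2C_1)$. Taking the supremum over $z\in Q_r$ proves (4.3), and $\log(1/\delta)=(L^2+1)\log L\le C$. $\square$

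PROOF OF THEOREM 4.1. We have $\omega(1/2)\le C$ by (2.4) and (2.10). Because $\delta\le1/4$, iteration of (4.3) gives

$$\omega(\delta^m/2)\le C\,2^{-m}+C\gamma_\varepsilon,\qquad m=0,1,2,\dots.$$

Put $\alpha:=\log2/\log(1/\delta)$. Since $\omega$ is nondecreasing,

$$(4.9)\qquad \omega(R)\le CR^\alpha+C\gamma_\varepsilon,\qquad0<R\le\tfrac12.$$

Now let $\varepsilon\to0$. By (2.4) and (2.10), the matrices $H(1,\cdot)$ converge weak-star in $L^\infty(\{\rho<1/2\})$ to $D^2u$ in the geometric case, and to $D^2w(1,\cdot)$ in the finite case. The $L^\infty$ norm is lower semicontinuous under this convergence. Applying (4.9) for every rational $R$ gives (4.1), and also (4.2) at $t=1$.

For other times, uniqueness for (1.2) gives $w(t,x)=\sqrt t\,w(1,x/\sqrt t)$, and (4.2) follows. $\square$

REMARK 4.3 (Symmetry is needed). Let $n\ge3$ and

$$U(x):=\tfrac12\rho(x)^2-\tfrac14\big((x_1-x_2)^+\big)^2.$$

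This function is convex and has a Lipschitz gradient. Some split with $\lfloor n/2\rfloor$ ones keeps the first two experts together, so $F(D^2U)=\kappa$ almost everywhere. Yet $D^2U$ is discontinuous at every point of the diagonal. Thus convexity and the equation alone cannot give a local estimate such as (4.1).

**5. Consequences for the two players.** In the limiting game the forecaster follows the $i$th expert with probability $\partial_iu(x)$, and the adversary chooses a split that maximizes $v^\top D^2u(x)v$; see [8, 11]. Call a split *balanced* if its two groups have sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. We state the consequences of Theorem 4.1 for the geometric horizon, with $\theta=u(0)/\kappa$.

COROLLARY 5.1. *Let $n\ge2$ and $\bar x:=(x_1+\cdots+x_n)/n$.*

(i) *The function $u$ is twice differentiable at each point of the diagonal, and as $\rho(x)\to0$,*

$$(5.1)\qquad \partial_iu(x)=\frac1n+\theta\,(x_i-\bar x)+O(\rho(x)^{1+\alpha}).$$

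(ii) *There is an $r_n>0$ such that, for almost every $x$ with $\rho(x)<r_n$, every optimal split is balanced, and every balanced split attains the maximum of $v^\top D^2u(x)v$ to within $C\rho(x)^\alpha$.*

PROOF. By (4.1), the map $x\mapsto\nabla u(x)-\theta Px$ has Lipschitz constant at most $CR^\alpha$ on the convex set $\{\rho<R\}$. On the diagonal it equals $\mathbf 1/n$, by symmetry. This proves (i).

If $v$ has $m$ entries equal to one, (4.1) gives

$$v^\top D^2u(x)v=\theta\,\frac{m(n-m)}n+O(\rho(x)^\alpha).$$

The leading term is the same for all balanced splits, and is smaller by at least $\theta/n$ for every other split. Finally $\theta>0$, because comparison with the two-expert problem gives $u_n(0)\ge u_2(0)=1/(2\sqrt2)$. $\square$

REMARK 5.2 (The initial learning rate). Exponential weights with rate $\beta$ assign to the $i$th expert the probability $1/n+(\beta/n)(x_i-\bar x)+O(\rho(x)^2)$. By (5.1), the minimax forecaster agrees with this rule to first order at the diagonal exactly when

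$$\beta=\frac{2n^2}{\lfloor n^2/4\rfloor}\,u(0).$$

For even $n$, *the initial learning rate is eight times the minimax regret*, in the units of (1.1).

**6. Limits to regularity.** We turn now to (1.6). The obstruction is already present in the four-expert solution of [3]. That solution is of class $C^2$. It is described in [8] as being of class $C^{2,1}$, but its Hessian contains a logarithmic term.

THEOREM 6.1. *The function $u_n$ belongs to $C^{2,1}(\mathbb R^n)$ if and only if $n\le3$. For $n\ge4$, the Hessian of $u_n$ has no modulus of continuity on $\mathbb R^n$ of order $o(h\log(1/h))$ as $h\downarrow0$. For $n=4$, the estimate (4.1) fails with $\alpha=1$.*

PROOF. For $n\le3$, the explicit solutions of [11], reproduced in [8], are of class $C^2$ and have bounded third derivatives in the interior of each ordered sector. They therefore belong to $C^{2,1}(\mathbb R^n)$.

Let $n=4$. On the sector $x_1\ge x_2\ge x_3\ge x_4$ introduce the coordinates

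$$y_1:=\frac{x_1+x_2-x_3-x_4}{\sqrt2},\qquad y_2:=\frac{x_1-x_2+x_3-x_4}{\sqrt2},\qquad y_3:=\frac{x_1-x_2-x_3+x_4}{\sqrt2}.$$

The formula of [3], also reproduced in [8], reads

$$(6.1)\qquad\begin{aligned}u_4(x)={}&x_1-\frac{\sqrt2}4\sinh(y_2+y_3)+\frac{\sqrt2}2\arctan(e^{-y_1})\prod_{k=1}^3\cosh y_k\\&+\frac{\sqrt2}2\operatorname{artanh}(e^{-y_1})\prod_{k=1}^3\sinh y_k.\end{aligned}$$

Consider the operator

$$\mathcal D:=(\partial_{x_1}-\partial_{x_2})^2-(\partial_{x_3}-\partial_{x_4})^2=8\,\partial_{y_2}\partial_{y_3}.$$

At the point $(h,h,0,0)$ we have $y_1=\sqrt2\,h$ and $y_2=y_3=0$. Only the last term of (6.1) contributes to $\mathcal Du_4$ there, and

$$(6.2)\qquad \mathcal Du_4(h,h,0,0)=4\sqrt2\,\sinh(\sqrt2\,h)\operatorname{artanh}(e^{-\sqrt2\,h})\sim4h\log\frac1h\qquad\text{as }h\downarrow0.$$

Since $\mathcal Du_4(0)=0$, this proves both assertions for $n=4$.

Now let $n\ge5$. The function $\psi(y):=y^++e^{-\sqrt2|y|}/(2\sqrt2)$ is convex, is of class $C^2$, and solves $\psi-\frac12\psi''=y^+$. The operator $F$ is subadditive, and

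$$\max_{i\le4}x_i\le\max_{i\le n}x_i\le\max_{i\le4}x_i+\sum_{j>4}(x_j-x_1)^+.$$

The comparison principle therefore gives

$$u_4(x_1,\dots,x_4)\le u_n(x)\le u_4(x_1,\dots,x_4)+\sum_{j>4}\psi(x_j-x_1).$$

In particular, $u_n(\,\cdot\,,-K,\dots,-K)\to u_4$ locally uniformly on $\mathbb R^4$ as $K\to\infty$. A modulus of continuity for $D^2u_n$ on $\mathbb R^n$ passes to this limit, as one sees by mollifying. By (6.2), it cannot be of order $o(h\log(1/h))$. $\square$

For $n\ge5$ this argument concerns bounds that are uniform on $\mathbb R^n$. It does not decide whether the Hessian is locally Lipschitz. The best exponent in Theorem 4.1 is also unknown for general $n$.

## APPENDIX

PROOF OF (2.4). For $\varepsilon\le\sigma\le1$ we have $\varphi_\varepsilon\le\varphi_\sigma$ and $0\preceq D^2\varphi_\sigma\preceq I/\sigma$. Hence $0\le F_\varepsilon(D^2\varphi_\sigma)\le C/\sigma$, and comparison gives

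$$(\mathrm A.1)\qquad \varphi\le u^\varepsilon\le\varphi_1+C,\qquad \varphi\le w^\varepsilon(t,\cdot)\le\varphi_\sigma+Ct/\sigma.$$

As $\varepsilon\to0$, we have $F_\varepsilon\to F$ and $\varphi_\varepsilon\to\varphi$ locally uniformly. The upper and lower relaxed limits of $u^\varepsilon$ and $w^\varepsilon$ are thus viscosity subsolutions and supersolutions of (1.1) and (1.2); see Section 6 of [10].

By (A.1), these limits stay at a bounded distance from $\varphi$ on finite time intervals. Since $\sigma$ is arbitrary, they attain the initial condition in (1.2). The comparison principle for the limiting equations identifies them with $u$ and $w$, which proves locally uniform convergence. The bounds on $u(0)$ and $w(1,0)$ follow from (A.1). $\square$

PROOF OF (2.10). We first show that

$$(\mathrm A.2)\qquad |F_\varepsilon(H)-\kappa\theta|\le CR+o(1)\qquad\text{on }Q_R,$$

where the last term tends to zero with $\varepsilon$, uniformly in $R\le1/2$.

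For the geometric horizon, $F_\varepsilon(H)=u^\varepsilon-\varphi_\varepsilon$. This function is $2$-Lipschitz and is unchanged by translation along $\mathbf 1$. Its value at the origin tends to $u(0)=\kappa\theta$. This gives (A.2).

For the finite horizon, set

$$q:=w^\varepsilon-x\cdot\nabla w^\varepsilon-2t\,\partial_tw^\varepsilon.$$

The first derivatives of $w^\varepsilon$ in $t$ and $x$ are annihilated by $\partial_t-\mathcal L$. A direct computation then gives

$$(\partial_t-\mathcal L)q=\tfrac12\operatorname{tr}(aH)-F_\varepsilon(H)=\varepsilon\sum_{v\in\mathcal V}p_v\log p_v\in[-\varepsilon n,0].$$

At $t=0$ we have $q=\varphi_\varepsilon-x\cdot\nabla\varphi_\varepsilon\in[0,\varepsilon\log n]$. The function $q$ grows at most linearly in $x$, so the maximum principle gives $|q|\le2\varepsilon n$ for $t\le1$.

The function $w^\varepsilon-x\cdot\nabla w^\varepsilon$ is unchanged by translation along $\mathbf 1$, and so differs from $w^\varepsilon(t,0)$ by at most $2\rho(x)$. Therefore

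$$|2t\,F_\varepsilon(H(t,x))-w^\varepsilon(t,0)|\le2\rho(x)+2\varepsilon n,\qquad t\le1.$$

Also $w^\varepsilon(t,0)\to\sqrt t\,w(1,0)$ uniformly on $[3/4,1]$. This proves (A.2) for the finite horizon.

In both cases (A.2) and (2.4) give $F_\varepsilon(H)\le C$ on $Q_{1/2}$ for small $\varepsilon$. By (2.9), (2.2) and the inequality $\kappa\bar h\le F(H)$ of Lemma 3.1,

$$|H|\le\operatorname{tr}H\le\frac{n-1}{\kappa}F(H)\le\frac{n-1}{\kappa}F_\varepsilon(H)\le C\qquad\text{on }Q_{1/2}.$$

Now (2.2) shows that $|F(H)-F_\varepsilon(H)|\le C\varepsilon$ there, and (2.10) follows from (A.2). $\square$

## REFERENCES

[1] BAYRAKTAR, E., EKREN, I. and KOLLIOPOULOS, N. (2026). Prediction with five experts and geometric stopping: A probabilistic construction and analytic verification. arXiv:2609.17986.

[2] BAYRAKTAR, E., EKREN, I. and ZHANG, X. (2020). Finite-time 4-expert prediction problem. *Comm. Partial Differential Equations* **45** 714–757.

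[3] BAYRAKTAR, E., EKREN, I. and ZHANG, Y. (2020). On the asymptotic optimality of the comb strategy for prediction with expert advice. *Ann. Appl. Probab.* **30** 2517–2546.

[4] CAFFARELLI, L. A. and CABRÉ, X. (1995). *Fully Nonlinear Elliptic Equations*. Amer. Math. Soc., Providence, RI.

[5] CALDER, J. and DRENSKA, N. (2026). An explicit solution of the five-expert prediction PDE and the exact optimality set of COMB. arXiv:2609.14892.

[6] CALDER, J. and DRENSKA, N. (2026). The finite-horizon five-expert prediction problem. arXiv:2609.38035.

[7] CALDER, J. and DRENSKA, N. (2026). On prediction from expert advice with more than five experts. arXiv:2610.05186.

[8] CALDER, J., DRENSKA, N. and MOSAPHIR, D. (2024). Numerical solution of a PDE arising from prediction with expert advice. arXiv:2406.05754.

[9] COVER, T. M. (1966). Behavior of sequential predictors of binary sequences. Technical report, Stanford Univ.

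[10] CRANDALL, M. G., ISHII, H. and LIONS, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* **27** 1–67.

[11] DRENSKA, N. and KOHN, R. V. (2020). Prediction with expert advice: A PDE perspective. *J. Nonlinear Sci.* **30** 137–173.

[12] EVANS, L. C. (1982). Classical solutions of fully nonlinear, convex, second-order elliptic equations. *Comm. Pure Appl. Math.* **35** 333–363.

[13] GRAVIN, N., PERES, Y. and SIVAN, B. (2016). Towards optimal algorithms for prediction with expert advice. In *Proc. 27th ACM–SIAM Symposium on Discrete Algorithms* 528–547.

[14] KARATZAS, I. and SHREVE, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[15] KRYLOV, N. V. (1987). *Nonlinear Elliptic and Parabolic Equations of the Second Order*. Reidel, Dordrecht.
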